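\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\KK}{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Non-level Determinantal Schemes with Pure $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Constantinescu and Mateev showed that level standard determinantal schemes have $h$-vectors which are log-concave pure O-sequences, and conjectured the converse. We extend their theorem to a large class of non-level schemes, and thereby disprove the conjecture in every codimension $c\ge3$. In codimension three we give a counterexample with a $5\times7$ degree matrix. For large degree matrices with bounded entries, we show that purity is decided, up to a boundary case, by membership in a convex body.
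\end{abstract}
\maketitle

\section*{Introduction}
An ideal of height $c$ generated by the maximal minors of a homogeneous $t\times(t+c-1)$ matrix is called standard determinantal. Such an ideal is resolved by the Eagon--Northcott complex \cite{EN62}, so its $h$-vector depends only on the matrix $A$ of the degrees of the entries. We refer to the book of W.~Bruns and U.~Vetter \cite{BV88} for the general theory. The $h$-vectors $h^A$ have been studied by N.~Budur, M.~Casanellas and E.~Gorla \cite{BCG04}, and by M.~Mateev \cite{Ma15}.

Our starting point is the paper \cite{CM} of A.~Constantinescu and M.~Mateev. Using results on matroids due to J.~Huh \cite{Hu15} and to Constantinescu and M.~Varbaro \cite{CV}, they proved that $h^A$ is a log-concave pure O-sequence when the rows of $A$ are equal, that is, when the ideal is level. They conjectured that, for a degree matrix without zeros, purity of $h^A$ forces the rows to be equal \cite[Conjecture 3.4]{CM}. They verified this in codimension two, for matrices with positive entries, and for matrices with only one maximal row. We are not aware of later progress on the conjecture.

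Our main result (Theorem \ref{thm:main}) shows that, for $c\ge3$, a positive proportion of the rows may differ from the first one. If $A$ is large, has bounded entries, and its first row contains sufficiently many different degrees sufficiently often, then $h^A$ remains a log-concave pure O-sequence. Hence the conjecture fails in every codimension in which it was open. We also determine exactly by which amounts the non-maximal rows of a counterexample can differ from the first row: every choice occurs, unless one of the amounts is $1$ (Corollary \ref{cor:shifts}).

Pure O-sequences are the Hilbert functions of artinian level monomial algebras. They satisfy the inequalities of T.~Hibi \cite{Hi89} and T.~Hausel \cite{Ha05}, but no characterization is known. M.~Boij, J.~Migliore, R.M.~Mir\'o-Roig, U.~Nagel and F.~Zanello \cite{BMMNZ} conjectured for them a weak form of convexity, the interval property, which was disproved in \cite{CV}. We prove that convexity does hold asymptotically, when the number of variables is fixed and only a bounded number of entries are smaller than the maximum possible (Theorem \ref{thm:body}). For large degree matrices with bounded entries this gives a criterion for purity which leaves out only the boundary of a convex body (Theorem \ref{thm:criterion}).

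The main tool is Lemma \ref{key}. It provides local modifications of a pure order ideal whose effects on the last entries of the $f$-vector form a basis of the integer lattice. We can therefore build an order ideal with approximately the right $f$-vector and correct the error afterwards, in the spirit of the absorption arguments of combinatorics. The grids used for the approximation are periodic versions of the order ideals in \cite{CV,CM}.

At the end of the paper we prove a further case of the conjecture in codimension three (Proposition \ref{prop:codim3}) and give an explicit counterexample, realized by ten monomials in three variables (Example \ref{ex}). Its verification uses only Lemma \ref{lem:EN}.

\section{Preliminaries}
In this section we fix the notation, quote the results we need from \cite{CM}, and prove the key lemma.

Throughout, $c\ge2$ is the codimension and $n=c-1$. A \emph{degree matrix} is a matrix $A=(a_{i,j})\in\ZZ^{t\times(t+n)}$ with
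\[
a_{i,j}=\alpha_j-\beta_i,\qquad \alpha_1\le\dots\le\alpha_{t+n},\qquad 0=\beta_1\le\dots\le\beta_t,
\]
and $a_{i,i}>0$ for all $i$. Every such matrix comes from a standard determinantal ideal: place $x_k^{a_{i,i+k}}$ in position $(i,i+k)$ for $0\le k\le n$, and zeros elsewhere. We call $\beta_i$ the \emph{shift} of the $i$-th row. The rows of shift zero are called \emph{maximal}, and $r$ denotes their number. We put
\[
\sigma=\sum_j\alpha_j-\sum_i\beta_i,\qquad [a]=1+z+\dots+z^{a-1},\qquad [0]=0 .
\]

An \emph{order ideal} is a finite nonempty set of monomials which contains the divisors of its elements. It is \emph{pure} if its maximal elements have the same degree, and its \emph{$f$-vector} counts its elements by degree. A \emph{pure O-sequence} is the $f$-vector of a pure order ideal. A vector $(h_0,\dots,h_s)$ is \emph{log-concave} if $h_i^2\ge h_{i-1}h_{i+1}$ for $0<i<s$.

\begin{theorem}[{\cite[Propositions 3.3, 3.5 and 3.7]{CM}}]\label{thm:CM}
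Let $A$ be a degree matrix without zeros. A standard determinantal scheme with degree matrix $A$ is level if and only if $r=t$. If $r<t$, and either $c=2$ or $a_{r+1,1}>0$, then $h^A$ is not a pure O-sequence.
\end{theorem}

We will describe pure order ideals by sets of lattice points. Let $\Delta_i=\{u\in\NN^n : |u|\le i\}$, where $|u|=u_1+\dots+u_n$. For $T\subseteq\ZZ^n$ and $u\in\ZZ^n$ set
\[
\dist_T(u)=\inf\{i\ge0 : (u+\Delta_i)\cap T\ne\emptyset\}.
\]
Let $\Gamma_s(T)$ be the order ideal generated by the monomials $y_0^{s-|v|}y_1^{v_1}\cdots y_n^{v_n}$ with $v\in T\cap\Delta_s$. Every pure order ideal in $c$ variables has this form. The monomial of degree $s-i$ indexed by $u\in\Delta_{s-i}$ divides the monomial of degree $s$ indexed by $v$ exactly when $v\in u+\Delta_i$. Since $u+\Delta_i\subseteq\Delta_s$, we get
\begin{equation}\label{eq:count}
f_{s-i}(\Gamma_s(T))=\#\{u\in\Delta_{s-i} : \dist_T(u)\le i\}.
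\end{equation}

Fix an integer $D\ge1$. We say that $T$ is \emph{$D$-dense} if $\dist_T\le D$ on $\ZZ^n$. An integer vector $h=(h_0,\dots,h_s)$ with $s>D$ is \emph{$D$-full} if $h_j=\binom{j+n}{n}$ for all $j\le s-D$. It is then determined by $s$ and by
\[
\tail(h)=(h_s,h_{s-1},\dots,h_{s-D+1})\in\ZZ^D .
\]
By \eqref{eq:count}, if $T$ is $D$-dense and $s>D$, then $f(\Gamma_s(T))$ is $D$-full.

We number the coordinates of $\ZZ^D$ from $0$ to $D-1$. For $0\le j<D$, let $R_j\in\ZZ^D$ have $i$-th coordinate $\binom{j-i+n}{n}$ if $i\le j$, and $0$ if $i>j$. These vectors form a triangular matrix with $1$'s on the diagonal, so they are a basis of $\ZZ^D$.

\begin{lemma}\label{key}
Let $T$ be $D$-dense, let $s>D$, and let $\mu_0,\dots,\mu_{D-1}$ be nonnegative integers. Assume that $T\cap\Delta_{s-D}$ contains $\mu_0+\dots+\mu_{D-1}$ pairwise disjoint translates of the cube $\{-D,\dots,2D\}^n$. Then there is a $D$-dense set $T'\subseteq T$ with
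\[
\tail\big(f(\Gamma_s(T'))\big)=\tail\big(f(\Gamma_s(T))\big)-\sum_j\mu_jR_j .
\]
\end{lemma}

\begin{proof}
For each $j$, give the label $j$ to $\mu_j$ of the cubes. From a cube $v+\{-D,\dots,2D\}^n$ with label $j$ delete the \emph{hole} $v+\Delta_j$. Let $T'$ be what remains of $T$.

Let $0\le i\le D$ and $u\in\ZZ^n$. If $u+\Delta_i$ meets no hole, then $\dist_{T'}(u)\le i$ if and only if $\dist_T(u)\le i$. If it meets the hole $v+\Delta_j$, then it lies in the cube around that hole. In this case $\dist_T(u)=0$, and $\dist_{T'}(u)>i$ if and only if $u+\Delta_i\subseteq v+\Delta_j$. This inclusion never holds for $i>j$, and for $i\le j$ it means that $u\in v+\Delta_{j-i}$.

Taking $i=D$ we see that $T'$ is $D$-dense. As $v+\Delta_{j-i}\subseteq\Delta_{s-i}$ has $\binom{j-i+n}{n}$ elements, the formula follows from \eqref{eq:count}.
\end{proof}

\section{Pure O-sequences of large socle degree}
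Here we show that the normalized tails of $D$-full pure O-sequences accumulate in a convex body, and that near an interior point of this body all integer vectors of large length are pure.

Call $T\subseteq\ZZ^n$ \emph{periodic} if it is invariant under translation by $\ell\ZZ^n$ for some $\ell\ge1$. For a periodic $D$-dense set $T$, let $d(T)\in\RR^D$ be the vector whose $i$-th coordinate is the density of $\{u\in\ZZ^n:\dist_T(u)\le i\}$. We define
\[
\KK_{n,D}=\text{the closed convex hull of }\{d(T) : T\text{ periodic and $D$-dense}\}\subseteq\RR^D .
\]

\begin{theorem}\label{thm:body}
Let $h^{(\nu)}=(h^{(\nu)}_0,\dots,h^{(\nu)}_{s_\nu})$ be a sequence of $D$-full integer vectors with $s_\nu\to\infty$ and $\tail(h^{(\nu)})/\binom{s_\nu+n}{n}\to x\in\RR^D$.
\begin{enumerate}
\item[(i)] If $x$ is an interior point of $\KK_{n,D}$, then $h^{(\nu)}$ is a pure O-sequence for all large $\nu$.
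\item[(ii)] If $x\notin\KK_{n,D}$, then $h^{(\nu)}$ is a pure O-sequence for only finitely many $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
We drop the index $\nu$ and write $V=\#\Delta_s=\binom{s+n}{n}$.

(i) Put $R=R_0+\dots+R_{D-1}$ and $\mathbf 1=d(\ZZ^n)$. Choose first $\eta\in(0,1)$ and then $\varepsilon>0$ so small that $(x+\varepsilon R-\eta\mathbf 1)/(1-\eta)$ is an interior point of $\KK_{n,D}$ and
\begin{equation}\label{eq:room}
2D\varepsilon<\eta/(3D+1)^n .
\end{equation}
A convex subset of $\RR^D$ contains the interior of its closure. So there are periodic $D$-dense sets $T_0,\dots,T_m$ and weights $w_k>0$ of sum $1$ such that
\[
x+\varepsilon R=\sum_{k=0}^m w_k\,d(T_k),\qquad T_0=\ZZ^n,\quad w_0=\eta .
\]
Choose $0<b_1<\dots<b_m<1$ such that the hyperplanes $u_1=b_k$ cut the simplex $\{u\in\RR_{\ge0}^n:|u|\le1\}$ into pieces of relative volumes $w_0,\dots,w_m$. The dilated hyperplanes $u_1=b_ks$ divide $\ZZ^n$ into $m+1$ slabs. Let $T$ consist of the points of $T_k$ in the $k$-th slab, for $k=0,\dots,m$, together with all lattice points at distance at most $D$ from one of the dilated hyperplanes.

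The set $T$ is $D$-dense. Indeed, either $u$ is one of the added points, or $u+\Delta_D$ lies in a single slab. Moreover, $\dist_T=\dist_{T_k}$ on the $k$-th slab, apart from $O(s^{n-1})$ points of $\Delta_s$. Counting the points of a periodic set in a dilated polytope, we obtain from \eqref{eq:count} that
\[
\tail\big(f(\Gamma_s(T))\big)=(x+\varepsilon R)V+o(V).
\]
Since the $R_j$ are a basis of $\ZZ^D$, it follows that
\[
\tail\big(f(\Gamma_s(T))\big)-\tail(h)=\sum_j\mu_jR_j,\qquad\text{with }\mu_j\in\ZZ\text{ and }\mu_j=\varepsilon V+o(V).
\]
For large $\nu$ the $\mu_j$ are positive and their sum is at most $2D\varepsilon V$. The slab with index $0$ lies in $T$, and its intersection with $\Delta_{s-D}$ contains $\eta V/(3D+1)^n+o(V)$ disjoint cubes as in Lemma \ref{key}. By \eqref{eq:room} the lemma applies, and it gives a set $T'$ with $f(\Gamma_s(T'))=h$.

(ii) Passing to a subsequence, assume that all the vectors are pure. We show that $x\in\KK_{n,D}$. As $h_1=c$, we have $h=f(\Gamma_s(T))$ for some $T\subseteq\Delta_s$, and $\dist_T\le D$ on $\Delta_{s-D}$ by \eqref{eq:count}.

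Fix $\ell>2D$ and consider the cubes $C=v+\{0,\dots,\ell-1\}^n$, with $v\in\ell\ZZ^n$, which lie in $\Delta_{s-D}$. For each of them let $T_C$ be the $\ell\ZZ^n$-invariant set with
\[
T_C\cap C=(T\cap C)\cup\{u\in C : u_k-v_k\ge\ell-D\text{ for some }k\}.
\]
If $u\in C\setminus T_C$, then $u+\Delta_D$ lies in $C$ and meets $T$. Hence $T_C$ is $D$-dense. Also, $\dist_{T_C}(u)=\dist_T(u)$ for those $u\in C$ with $u_k-v_k<\ell-2D$ for all $k$. So the $i$-th coordinate of $d(T_C)$ differs by at most $2nD/\ell$ from the proportion of points of $C$ with $\dist_T\le i$.

The cubes cover all but $o(V)$ points of $\Delta_s$. Thus the average of the $d(T_C)$, which lies in $\KK_{n,D}$, differs from $x$ by at most $2nD/\ell+o(1)$ in each coordinate. Letting $\nu$ and then $\ell$ tend to infinity, we conclude.
\end{proof}

\section{Formulae}
We now compute the limit of the normalized tails of $h^A$ (Proposition \ref{prop:limit}). For almost level matrices, we then locate this limit inside $\KK_{n,D}$ (Lemma \ref{lem:interior}) and show that it is strictly log-concave (Lemma \ref{lem:logconcave}).

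Let $P_A(z)=\sum_jz^{\alpha_j}-\sum_iz^{\beta_i}$, and let $K_A(z)$ be the coefficient of $w^n$ in
\begin{equation}\label{eq:gen}
\frac{\prod_j(1-z^{\alpha_j}w)}{\prod_i(1-z^{\beta_i}w)}=\exp\Big(-\sum_{k\ge1}P_A(z^k)\frac{w^k}{k}\Big).
\end{equation}
The following is the usual Eagon--Northcott computation, read from the top degree down.

\begin{lemma}\label{lem:EN}
We have $h^A=(h_0,\dots,h_s)$ with $s=\sigma-c$, and
\begin{equation}\label{eq:EN}
(1-z)^c\sum_{i=0}^sh_{s-i}z^i=K_A(z)+(-1)^cz^\sigma .
\end{equation}
If all entries of $A$ are at most $L$, then $h_j=\binom{j+n}{n}$ for $j\le s-n(L-1)$.
\end{lemma}

\begin{proof}
For $0\le k\le n$, the $(k+1)$-st module of the Eagon--Northcott complex has one generator for each pair consisting of a set $J$ of $n-k$ omitted columns and a multiset $I$ of $k$ rows. Its degree is $\sigma-\sum_{j\in J}\alpha_j-\sum_{i\in I}\beta_i$. Therefore
\[
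(1-z)^c\sum_jh_jz^j=1+(-1)^cz^\sigma K_A(1/z).
\]
Since $K_A(0)=\binom{r+n-1}{n}\ne0$, we get $s=\sigma-c$. Replacing $z$ by $1/z$ gives \eqref{eq:EN}. If the entries are at most $L$, then $\beta_i<\alpha_i\le L$ and $\deg K_A\le nL$. So the right-hand side above is congruent to $1$ modulo $z^{\sigma-nL}$, and $\sigma-nL=s-n(L-1)+1$.
\end{proof}

From now on $L\ge2$ and $D=n(L-1)$. The \emph{profile} of $A$ is the polynomial
\[
q_A=\frac1\sigma\Big(\sum_j[\alpha_j]-\sum_i[\beta_i]\Big),
\]
which satisfies $q_A(1)=1$. For a real polynomial $g=\sum g_iz^i$ of degree at most $D$ with $g(1)=1$, we write
\[
\overline g=(g_0,\ g_0+g_1,\ \dots,\ g_0+\dots+g_{D-1})\in\RR^D .
\]
The map $g\mapsto\overline g$ is an affine bijection from the set of these polynomials onto $\RR^D$.

\begin{proposition}\label{prop:limit}
Fix $c$ and $L$, and let $A$ be a degree matrix with $t$ rows and entries at most $L$. For large $t$ the vector $h^A$ is $D$-full, and
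\[
\tail(h^A)\Big/\binom{s+n}{n}=\overline{q_A^{\,n}}+O(1/t).
\]
\end{proposition}

\begin{proof}
We have $t\le\sum_ia_{i,i}\le\sigma\le L(t+n)$, so the first claim follows from Lemma \ref{lem:EN}. By \eqref{eq:gen}, $K_A$ is the sum of $(-P_A)^n/n!$ and a fixed linear combination of products of at most $n-1$ polynomials $P_A(z^k)$. These polynomials have coefficients of size $O(t)$, and $-P_A=\sigma(1-z)q_A-n$. Hence, coefficientwise,
\[
K_A=\frac{\sigma^n}{n!}(1-z)^nq_A^{\,n}+O(t^{n-1}).
\]
By \eqref{eq:EN}, for $i<D\le s$ the entry $h_{s-i}$ is the coefficient of $z^i$ in $K_A/(1-z)^{n+1}$. As $\binom{s+n}{n}=\sigma^n/n!+O(t^{n-1})$, we are done.
\end{proof}

The hypothesis $c\ge3$ enters through the next lemma.

\begin{lemma}\label{lem:interior}
Let $n\ge2$, and let $q=\sum_{a=1}^L\pi_a[a]$ with $q(1)=1$ and all $\pi_a\ge0$. Assume that $\pi_a>0$ for $a=1$ and for $L/2\le a\le L$. Then $\overline{q^n}$ is an interior point of $\KK_{n,D}$.
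\end{lemma}

\begin{proof}
Let $1\le a_1,\dots,a_n\le L$ and $T=a_1\ZZ\times\dots\times a_n\ZZ$. Then $\dist_T(u)$ is the sum of the least nonnegative residues of the $-u_k$ modulo $a_k$. So $T$ is $D$-dense, and
\begin{equation}\label{eq:grid}
d(T)=\overline{[a_1]\cdots[a_n]/(a_1\cdots a_n)} .
\end{equation}

Put $M=\lceil L/2\rceil$, so that $2M-1\le L$. Summing the identities $[M+k]-[k]=z^k[M]$ over $k=0,\dots,M-1$ we find
\begin{equation}\label{eq:trade}
\sum_{a=M}^{2M-1}[1][a]=[M][M]+\sum_{a=1}^{M-1}[1][a].
\end{equation}
Every product on the left has a positive coefficient in the expansion $q^2=\sum\pi_a\pi_b[a][b]$. Replace a small multiple of the left-hand side by the same multiple of the right-hand side. This writes $q^2$ as a positive combination of products $[a][b]$ with $a,b\le L$. The products which occur include $[1][a]$ for all $1\le a\le L$, and $[a][b]$ for all $M\le a,b\le L$. Since $2M-2\le L-1$, their degrees take all the values $0,\dots,2(L-1)$.

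The expansion of $q^{n-2}$ contains $[L]^k[1]^{n-2-k}$ for $0\le k\le n-2$. Multiplying, we write $q^n$ as a positive combination of products $[a_1]\cdots[a_n]$ with $a_k\le L$, whose degrees take all the values $0,\dots,D$. These products span the polynomials of degree at most $D$, so the corresponding points \eqref{eq:grid} of $\KK_{n,D}$ affinely span $\RR^D$. The point $\overline{q^n}$ is a convex combination of them in which every weight is positive. It is therefore an interior point.
\end{proof}

The last lemma is a strict, discrete version of a fact about convolutions which goes back to R.~Barlow, A.~Marshall and F.~Proschan \cite{BMP63}. We include a proof because we need the strict inequalities.

\begin{lemma}\label{lem:logconcave}
Let $q=q_0+\dots+q_{L-1}z^{L-1}$ with $q_0\ge\dots\ge q_{L-1}>0$, let $n\ge1$, and write $q^n/(1-z)=\sum x_iz^i$. Then $x_i^2>x_{i-1}x_{i+1}$ for $0\le i\le n(L-1)$.
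\end{lemma}

\begin{proof}
All sequences are zero at negative indices, and $q_k=0$ for $k\ge L$. We must show that $x_{i-1}/x_i<x_i/x_{i+1}$. Put $F_k=q_0+\dots+q_k$ and $\rho_k=q_k/F_k$ for $k\ge0$. Then $1=\rho_0>\rho_1>\dots>\rho_L=0$. For $n=1$ we have $x_{i-1}/x_i=1-\rho_i$, and the claim follows.

Let $n>1$, and write $q^{n-1}=\sum g_kz^k$ and $G_k=g_0+\dots+g_k$. By induction, the ratios $G_{k+1}/G_k$ decrease strictly for $0\le k\le(n-1)(L-1)$, and they are equal to $1$ from then on. We have
\[
x_i=\sum_{k\ge0}F_kg_{i-k}=\sum_{k\ge0}q_kG_{i-k},\qquad x_{i-1}=\sum_{k\ge0}(1-\rho_k)F_kg_{i-k}.
\]
Substituting $1-\rho_k=\sum_{j=1}^k(\rho_{j-1}-\rho_j)$ gives
\[
\frac{x_{i-1}}{x_i}=\sum_{j=1}^L(\rho_{j-1}-\rho_j)\,p_{i,j},\qquad\text{where}\quad
p_{i,j}=\frac{\sum_{k\ge j}F_kg_{i-k}}{x_i}=\frac{\sum_{k\ge0}q_kG_{i-\max(k,j)}}{\sum_{k\ge0}q_kG_{i-k}} .
\]
So it suffices to prove that $p_{i+1,j}\ge p_{i,j}$ for all $j$, with strict inequality for $j=\min(i+1,L)$.

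If $j>i$, then $p_{i,j}=0$, while $p_{i+1,i+1}>0$. Assume now that $j\le i$, and set
\[
\theta=\frac{G_{i+1-j}}{G_{i-j}},\qquad a=\sum_{k\ge j}q_kG_{i-k},\qquad b=\sum_{k<j}q_kG_{i-k},\qquad w=F_{j-1}G_{i-j}.
\]
Let $a'$ and $b'$ be the same sums with $i+1$ in place of $i$. We have $w\le b$, and the monotonicity of the ratios gives $a'\ge\theta a$ and $b'\le\theta b$. Hence
\[
p_{i+1,j}=\frac{a'+\theta w}{a'+b'}\ge\frac{a'+\theta w}{a'+\theta b}\ge\frac{\theta a+\theta w}{\theta a+\theta b}=p_{i,j}.
\]
Finally, if $j=L\le i\le n(L-1)$, then $1\le i+1-L\le(n-1)(L-1)$, so $G_{i+2-L}<\theta G_{i+1-L}$. The summand with $k=L-1$ then shows that $b'<\theta b$, and the first inequality above is strict.
\end{proof}

\section{Non-level determinantal ideals and pure O-sequences}
This section contains the results on degree matrices. We begin with the criterion for purity, and deduce from it the main theorem and the failure of the conjecture. We then look more closely at codimension three.

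\begin{theorem}\label{thm:criterion}
Fix $c\ge2$ and $L\ge2$. Let $A_\nu$ be degree matrices of codimension $c$ with entries at most $L$, whose numbers of rows tend to infinity and whose profiles converge to $q$. If $\overline{q^n}$ is an interior point of $\KK_{n,D}$, then $h^{A_\nu}$ is a pure O-sequence for all large $\nu$. If $\overline{q^n}\notin\KK_{n,D}$, then $h^{A_\nu}$ is a pure O-sequence for only finitely many $\nu$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:limit} with Theorem \ref{thm:body}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $c\ge3$, $L\ge2$ and $\delta>0$. There exist $\varepsilon>0$ and $t_0$ with the following property. Let $A\in\ZZ^{t\times(t+c-1)}$ be a degree matrix with $t\ge t_0$ and entries at most $L$, such that:
\begin{enumerate}
\item[(a)] the number $1$, and each integer between $L/2$ and $L$, occurs at least $\delta t$ times in the first row;
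\item[(b)] at most $\varepsilon t$ rows differ from the first row.
\end{enumerate}
Then $h^A$ is a log-concave pure O-sequence.
\end{theorem}

\begin{proof}
Otherwise there is a sequence of degree matrices $A$ with entries at most $L$, satisfying (a), with $t\to\infty$ and $(t-r)/t\to0$, for which the conclusion fails. After passing to a subsequence, $\#\{j:\alpha_j=a\}/\sigma$ converges to some $\pi_a\ge0$ for each $a=1,\dots,L$. As $t\le\sigma\le L(t+n)$, the profiles converge to $q=\sum_a\pi_a[a]$, and $\pi_a\ge\delta/L$ for the values of $a$ listed in (a). By Lemma \ref{lem:interior} and Theorem \ref{thm:criterion}, the vectors $h^A=(h_0,\dots,h_s)$ are eventually pure O-sequences.

The coefficients of $q$ are nonincreasing, and the last one is $\pi_L>0$. Let $x_i$ be as in Lemma \ref{lem:logconcave}, so that $x_i=1$ for $i\ge D$. By Proposition \ref{prop:limit} we have $h_{s-i}/\binom{s+n}{n}\to x_i$ for $0\le i\le D+1$. By Lemma \ref{lem:logconcave}, the inequalities $h_j^2>h_{j-1}h_{j+1}$ eventually hold for $s-D\le j<s$. For $0<j<s-D$ the three entries belong to the log-concave sequence $\binom{j+n}{n}$. So the vectors $h^A$ are eventually log-concave as well, a contradiction.
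\end{proof}

\begin{corollary}\label{cor:shifts}
Let $c\ge2$ and $m\ge1$, and let $0<e_1\le\dots\le e_m$ be integers. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a degree matrix $A$ of codimension $c$, without zeros, whose non-maximal rows have shifts $e_1,\dots,e_m$, such that $h^A$ is a pure O-sequence.
\item[(ii)] There are infinitely many such matrices for which $h^A$ is also log-concave.
\item[(iii)] $c\ge3$ and $e_1\ge2$.
\end{enumerate}
In particular, \cite[Conjecture 3.4]{CM} is false in every codimension $c\ge3$.
\end{corollary}

\begin{proof}
Clearly (ii) implies (i). If $A$ has no zeros and $e_1=1$, then $a_{r+1,1}=\alpha_1-1>0$. So (i) implies (iii) by Theorem \ref{thm:CM}.

Assume (iii), and put $L=2e_m+1$. For large $N$, let the first row consist of $N$ copies of each of the numbers
\[
1,\quad e_m+1,\quad e_m+2,\quad\dots,\quad 2e_m+1 .
\]
Thus $t=N(e_m+2)-n$. Take $r=t-m$ maximal rows, followed by rows of shifts $e_1,\dots,e_m$. No $e_i$ occurs in the first row, so $A$ has no zeros. For large $N$ we have $r\ge N$, hence $\alpha_i>e_m$ for $i>r$, and the diagonal is positive. Theorem \ref{thm:main}, with $\delta=1/(e_m+2)$, applies for all large $N$.
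\end{proof}

The matrices just constructed have many negative entries in row $r+1$. By Theorem \ref{thm:CM}, every counterexample has at least one. In codimension three we can say more.

\begin{proposition}\label{prop:codim3}
Let $A$ be a degree matrix of codimension $3$ without zeros, with $r<t$. Assume that row $r+1$ occurs $m$ times in $A$ and has $p$ negative entries. If $p\le m$, then $h^A$ is not the Hilbert function of an artinian level algebra. In particular, it is not a pure O-sequence.
\end{proposition}

\begin{proof}
Let $S$ be a polynomial ring in three variables over a field, and suppose that $S/J$ is level with Hilbert function $h^A$. Dualizing its minimal free resolution and twisting, we get a minimal exact complex
\[
0\longrightarrow S(-\sigma)\longrightarrow E_2\longrightarrow E_1\longrightarrow E_0 ,
\]
where $E_0$ is generated in degree $0$ and the cokernel of the last map has Hilbert series $\sum h_{s-i}z^i$. By \eqref{eq:EN}, for $k>0$ the coefficient $\kappa_k$ of $z^k$ in
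\[
K_A=\sum_{i\le i'}z^{\beta_i+\beta_{i'}}-\sum_{i,j}z^{\beta_i+\alpha_j}+\sum_{j<j'}z^{\alpha_j+\alpha_{j'}}
\]
is the number of generators of degree $k$ of $E_2$, minus that of $E_1$.

Put $e=\beta_{r+1}$. In degrees $1,\dots,e$ the first sum contributes $rmz^e$. The second contributes $rp$ terms, all of degree less than $e$ because $A$ has no zeros. Hence $\kappa_e>0$ and $\kappa_1+\dots+\kappa_e\ge r(m-p)$. Let $E_2'\subseteq E_2$ be spanned by the basis elements of degree at most $e$, and $E_1'\subseteq E_1$ by those of degree less than $e$. Then $E_2'\neq0$ and
\[
\rank E_2'-\rank E_1'\ge r(m-p).
\]

The leading coefficient of $K_A$ is positive and occurs in degree $\alpha_{t+1}+\alpha_{t+2}>e$, so $E_2'\ne E_2$. The kernel of $E_2\to E_1$ is generated by a vector whose entries are the minimal generators of $J$, all of them nonzero. So this kernel meets $E_2'$ trivially. By minimality, $E_2'$ embeds in the kernel of $E_1'\to E_0$, and the latter map is nonzero. Thus $\rank E_2'<\rank E_1'$, and $m<p$.
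\end{proof}

Theorem \ref{thm:main} concerns large matrices, but the conjecture already fails for a small one.

\begin{example}\label{ex}
Let $c=3$ and
\[
A=\left(\begin{array}{rrrrrrr}
1&2&3&3&5&5&6\\
1&2&3&3&5&5&6\\
1&2&3&3&5&5&6\\
1&2&3&3&5&5&6\\
-3&-2&-1&-1&\phantom{-}1&\phantom{-}1&\phantom{-}2
\end{array}\right).
\]
This is a degree matrix without zeros whose rows are not all equal. We have $\sigma=21$ and $P_A=-4+z+z^2+2z^3-z^4+2z^5+z^6$. By \eqref{eq:gen},
\[
K_A=\frac{P_A(z)^2-P_A(z^2)}2=10-4z-4z^2-7z^3+6z^4-7z^5-2z^6+z^7+6z^8+2z^{11}.
\]
Lemma \ref{lem:EN} gives the log-concave vector
\[
h^A=(1,3,6,10,15,21,28,36,45,55,64,72,79,79,71,57,44,26,10).
\]
Let $\Gamma$ be the pure order ideal generated by the monomials $M_1,\dots,M_{10}$ of degree $18$ whose exponent vectors are listed below.
\[
\begin{array}{c|c|c|c}
k&M_k&N_k&(a_k,b_k,c_k)\\ \hline
1&(1,2,15)&(0,0,0)&(2,3,16)\\
2&(1,8,9)&(0,3,0)&(2,6,10)\\
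3&(1,13,4)&(0,9,0)&(2,5,5)\\
4&(4,5,9)&(2,0,0)&(3,6,10)\\
5&(4,10,4)&(2,6,0)&(3,5,5)\\
6&(10,4,4)&(5,0,0)&(6,5,5)\\
7&(0,0,18)&(0,0,16)&(1,1,3)\\
8&(0,16,2)&(0,14,0)&(1,3,3)\\
9&(2,2,14)&(2,0,10)&(1,3,5)\\
10&(16,1,1)&(11,0,0)&(6,2,2)
\end{array}
\]
Comparing exponents, one sees that a divisor of $M_k$ divides none of $M_1,\dots,M_{k-1}$ if and only if it is a multiple of $N_k$. These divisors form a box with sides $a_k,b_k,c_k$. So $\Gamma$ is the disjoint union of ten boxes, and
\[
(1-z)^3\sum_if_{18-i}(\Gamma)z^i=\sum_{k=1}^{10}(1-z^{a_k})(1-z^{b_k})(1-z^{c_k}).
\]
Expanding the right-hand side gives $K_A-z^{21}$. By \eqref{eq:EN} we conclude that $f(\Gamma)=h^A$, so $h^A$ is a pure O-sequence.
\end{example}

\begin{remark}
Some questions remain open. Theorem \ref{thm:criterion} says nothing on the boundary of $\KK_{n,D}$, and we have no description of this body by inequalities when $n\ge2$. Our proof of Theorem \ref{thm:main} gives no explicit values for $\varepsilon$ and $t_0$. Finally, the conjecture holds for $r=1$ by \cite[Corollary 3.9]{CM} and fails for $r=4$ by Example \ref{ex}; we do not know whether it holds for $r=2$ or $r=3$.
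\end{remark}

\end{document}
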